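# The minimum number of Petersen subdivisions in permutation graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a cubic graph consisting of two chordless $m$-cycles and a perfect matching $M$ between them. We count the subdivisions of the Petersen graph formed by the two cycles and five edges of $M$. If $G$ is cyclically 5-edge-connected, Kaiser, Sereni and Yilma showed that every edge of $M$ lies in at least one of them, and they gave a linear lower bound on the total. We show that every edge lies in at least $m-5$, which is sharp. For large $m$, the minimum total is exactly $(m-6)^2+4$ or $(m-6)^2+5$, according as $m$ is even or odd. If $G$ is only assumed to have no 4-cycle, the minimum total is exactly $2m-8$ for every $m\ge8$.

## 1. Introduction

A *marked permutation graph* $(G,M)$ is a cubic graph $G$ with a perfect matching $M$ such that $G-M$ consists of two chordless cycles. Put $m=|M|$, so that $G$ has $2m$ vertices. An *$M$-$C_4$* is a 4-cycle using two edges of $M$. An *$M$-$P_{10}$* is a subdivision of the Petersen graph consisting of the two cycles and five edges of $M$. Let $N$ be the number of $M$-$P_{10}$'s, and let $d(e)$ be the number containing $e\in M$.

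### Previous results

Strengthening a result of Ellingham [4], Goldwasser and Zhang [6] proved that $(G,M)$ always contains two $M$-$C_4$'s or an $M$-$P_{10}$. The best results we know of are those of Kaiser, Sereni and Yilma [7].

* Their main theorem states that if $e\in M$ lies in every $M$-$C_4$, then $d(e)\ge1$. In particular, $d(e)\ge 1$ for all $e\in M$ when $G$ is cyclically 5-edge-connected.
* If there is no $M$-$C_4$ and $m\ge20$, then $N\ge m-4$.
* For $m=3k+7$ there are examples with no $M$-$C_4$ and $N=2m-8$.

### New results

For $X\subseteq M$ with $|X|\ge3$, let $G_X$ be obtained from $G$ by deleting $M\setminus X$ and suppressing the vertices of degree two. Call $X$ *prime* if $G_X$ is cyclically 5-edge-connected.

**Theorem 1.** Let $(G,M)$ be a marked permutation graph.

(a) If $X_1,\dots,X_r\subseteq M$ are prime and pairwise share at most three edges, then every $e\in M$ satisfies
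$$d(e)\ge\sum_{i=1}^r\max\{1,|X_i|-5\}.$$

(b) If $G$ is cyclically 5-edge-connected, then $d(e)\ge m-5$ for every $e\in M$. Moreover, every pair of edges of $M$, with at most one exception, lies in a common $M$-$P_{10}$. Both statements are best possible for every $m\ge8$.

The hypothesis of the main theorem of [7] yields a prime set (Corollary 7), so part (a) contains that theorem. Our main result determines the minimum of $N$. Put
$$f(m)=\begin{cases}(m-6)^2+4&\text{if $m$ is even,}\\ (m-6)^2+5&\text{if $m$ is odd.}\end{cases}$$

**Theorem 2.** There is a constant $m_0$ such that every cyclically 5-edge-connected marked permutation graph with $m\ge m_0$ has $N\ge f(m)$. For every $m\ge8$ there is a cyclically 5-edge-connected one with $N=f(m)$.

We also close the factor-two gap left in [7].

**Theorem 3.** For every $m\ge8$, the minimum of $N$ over marked permutation graphs with $|M|=m$ and no $M$-$C_4$ is exactly $2m-8$.

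We do not determine the least possible $m_0$. For all $m$, Theorem 1(b) gives $N\ge m(m-5)/5$ in the cyclically 5-edge-connected case. The arXiv version of [7] closes by remarking that its linear construction can be modified to be cyclically 5-edge-connected. Our bound shows that no such modification can keep $N$ linear.

### Ideas from earlier work

The crossing graph of Section 3 comes from [7]. The qualitative fact that one $M$-$P_{10}$ forces one through every edge corresponds to a known property of switching classes; see [3] and [5, Proposition 7].

Lemma 6 is an analogue, for parity-defined families, of the growth arguments for $P_4$-connected graphs of Babel and Olariu [2]. Their theory offers another route to the inequality $d(e)\ge m-5$. Lemma 10 and the construction in Section 5 are inspired by Babel's "p-trees" and "spiked p-chains" [1]. Inequality (4) is the standard coboundary expansion argument, as in Meshulam and Wallach [8].

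The only theorem we use without proof is that of Goldwasser and Zhang.

## 2. Pentagons and generators

We call the edges of $M$ *points*, and write $X+x$ and $X-x$ for adding and removing a point.

The two cycles of $G-M$ induce two cyclic orders on any $X\subseteq M$ with $|X|\ge3$. We regard them as cycles $C_X$ and $C'_X$ with vertex set $X$, and call their edges *gaps*. A point outside $X$ lies in one gap of $C_X$ and in one gap of $C'_X$.

A *block* of $X$ is a subset that is consecutive in both $C_X$ and $C'_X$. The complement of a block is a block. A block $I$ is *nontrivial* if $2\le|I|\le|X|-2$. The $M$-$C_4$'s correspond to the blocks of $M$ of size two.

A *pentagon* is a 5-set $P$ for which $C_P$ and $C'_P$ are edge-disjoint. Pentagons correspond exactly to $M$-$P_{10}$'s: a common edge gives a 4-cycle in $G_P$, while complementary 5-cycles give the Petersen graph.

**Lemma 4.** A set $X$ is prime if and only if $|X|\ge5$ and $X$ has no nontrivial block. Every prime set contains a pentagon.

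*Proof.* The set $X$ is an edge cut of $G_X$ separating two cycles, and a nontrivial block gives such a cut of size four. So the conditions are necessary.

Conversely, let $|X|\ge5$, and consider a vertex partition of $G_X$ with at most four crossing edges and a cycle on each side. It splits at least one of the two distinguished cycles. If it split only one, then one side would induce a forest. So it splits each into two paths and cuts no edge of $X$. This gives a nontrivial block.

The last assertion is the Goldwasser–Zhang theorem applied to $G_X$. ∎

Let $F$ be a 4-set. If $C_F=C'_F$, then $F$ is in no pentagon, since a fifth point destroys at most two of the four common edges. Otherwise $C_F$ and $C'_F$ have exactly two common edges $g$ and $h$, and these are disjoint. Then $F+x$ is a pentagon exactly when $x$ lies in

* gap $g$ of $C_F$ and gap $h$ of $C'_F$, or
* gap $h$ of $C_F$ and gap $g$ of $C'_F$.

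We call these two positions the *cells* of $F$. Note also that every 4-set has a nontrivial block.

**Lemma 5.** If $P$ is a pentagon and $x\notin P$, there is exactly one $p\in P$ such that $P-p+x$ is a pentagon. Thus every 6-set contains zero or two pentagons.

*Proof.* Identify $P$ with $\mathbb Z_5$ so that $C_P$ has edges $\{i,i+1\}$ and $C'_P$ has edges $\{i,i+2\}$. Let $x$ lie in gap $g$ of $C_P$ and gap $g'$ of $C'_P$.

The common edges for $P-0$ are $\{1,4\}$ and $\{2,3\}$. Hence $P-0+x$ is a pentagon if and only if either $0\in g\cap g'$, or $g=\{2,3\}$ and $g'=\{1,4\}$. The second alternative says precisely that $g$ and $g'$ are disjoint and both miss $0$.

By symmetry, the same criterion holds for each $p$ in place of $0$. The two distinct pairs $g,g'$ either share exactly one point, or are disjoint and together miss exactly one point of $P$. ∎

For a family $L$ of 4-sets, let $L[X]$ consist of the members contained in $X$. Let $\delta L$ be the family of 5-subsets of $M$ that contain an odd number of members of $L$.

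A family $L$ of 4-subsets of $X$ *generates* $X$ if the pentagons in $X$ are exactly the members of $\delta L$ contained in $X$. In that case $L[Y]$ generates $Y$ for every $Y\subseteq X$.

Suppose that $\mathcal P$ is a family of 5-sets with an even number of members in every 6-set. Then for every point $a$,
$$\delta\{F\subseteq M-a: F+a\in\mathcal P\}=\mathcal P. \tag{1}$$
This is immediate for 5-sets containing $a$. For any other 5-set $Q$, apply the parity condition to $Q+a$.

By Lemma 5 and (1), the family
$$L_a=\{F\subseteq M-a: F+a\text{ is a pentagon}\}$$
generates $M$. It has $d(a)$ members, and every 5-set contains at most two of them.

The *degree* $\deg_L t$ of a triple $t$ is the number of members of $L$ containing it. Put $\pi(L)=\sum_t\binom{\deg_L t}{2}$. Then
$$|\delta L|\ge(m-4)|L|-2\pi(L), \tag{2}$$
because a 5-set containing $k$ members contributes $k-k(k-1)$ to the right side. Equality holds for $L=L_a$.

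Call a family $K=\{F_1,\dots,F_s\}$ of 4-sets *tree-like* if each $F_j$ with $j\ge2$ has the form $t_j+x_j$, where the triple $t_j$ lies in an earlier member and the point $x_j$ lies in none. Such a family covers $s+3$ points, and
$$\sum_{t:\ \deg_K t\ge1}(\deg_K t-1)=s-1. \tag{3}$$

Call a family *sparse* if every set $Y$ with $|Y|\ge3$ contains at most $|Y|-3$ of its members. Tree-like families are sparse. Indeed, order the points by first appearance. Distinct members have distinct last points, and the last point of a member inside $Y$ is not among the first three points of $Y$.

**Lemma 6.** Let $L$ generate a prime set $X$. Then $L\neq\emptyset$, and every $F_1\in L$ starts a tree-like subfamily covering all but at most two points of $X$. If two points are uncovered, they lie in different cells of $F_1$. In particular,
$$|L|\ge\max\{1,|X|-5\}.$$

*Proof.* Since $X$ contains a pentagon, $L\ne\emptyset$. Take a maximal tree-like subfamily $F_1,\dots,F_s$, and put $U_j=F_1\cup\dots\cup F_j$.

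Let $y\in X\setminus U_s$. By maximality, $F_j$ is the only member of $L$ in $F_j+y$. So $F_j+y$ is a pentagon, and $y$ lies in a cell of $F_j$, for every $j$. Partition $X\setminus U_s$ into $O_1$ and $O_2$ according to the two cells of $F_1$.

We claim that any $y,y'\in O_i$ lie in the same gap of $U_j$ in each of the two cycles. This holds for $j=1$. Suppose it holds for $j-1$. Then $y$ and $y'$ lie in the same gaps of $t_j$. The two cells of $F_j$ use opposite gaps of $C_{F_j}$, and deleting $x_j$ does not merge opposite gaps. Hence $y$ and $y'$ lie in the same cell of $F_j$. So inserting $x_j$ separates them in neither cycle, which proves the claim.

The sets $O_1$ and $O_2$ lie in different gaps of $F_1$ in both cycles. By the claim, each is therefore a block of $X$. Each has size at most $|X|-4$, so primality gives $|O_i|\le1$. ∎

*Proof of Theorem 1(a).* The family $L_e[X_i]$ generates $X_i$, and these families are pairwise disjoint. Apply Lemma 6 to each. ∎

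**Corollary 7.** Let $I$ be a block of $M$ with $|I|\ge2$ that contains no block of $M$ of size two, and let $a\notin I$. Then $I+a$ contains a prime set, and $I$ contains a member of $L_a$.

*Proof.* Take a minimal block $I_0\subseteq I$ of size at least two, so that $|I_0|\ge3$. If $I_0+a$ had a nontrivial block, it would have one avoiding $a$, contradicting minimality. Hence $|I_0+a|\ne4$, and $I_0+a$ is prime. Apply Lemma 6 to $L_a[I_0+a]$. ∎

Taking $a=e$ and $I=M-e$ recovers the main theorem of [7].

## 3. The crossing graph and pairs of edges

Fix a point $a$. Orient both cycles and cut them at $a$, obtaining linear orders $<_1$ and $<_2$ on $M-a$. The *crossing graph* $H_a$ has vertex set $M-a$, and two points are adjacent when the orders disagree on them. Reversing one orientation complements $H_a$.

Throughout, "$P_4$" means an induced path on four vertices. A 4-set lies in $L_a$ exactly when the two orders induce the pattern 2413 or 3142 on it. Equivalently, it induces a $P_4$ in $H_a$ (compare [7, Lemma 4]). Since a 5-set contains at most two members of $L_a$, the graph $H_a$ has no induced 5-cycle.

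A vertex is *complete* to a set if it is adjacent to all of it, and *anticomplete* if it is adjacent to none of it. A *module* is a set to which every outside vertex is complete or anticomplete. Every block avoiding $a$ is a module of $H_a$. The following converse is standard.

**Lemma 8.** If $X$ is prime and $a\in X$, then $H=H_a[X-a]$ has no proper module of size at least two.

*Proof.* Let $S$ be a module with $|S|\ge2$. An outside point lying between two points of $S$ in one order also lies between them in the other. So $S$ spans the same interval in both orders. By primality, this interval is all of $X-a$.

Consequently, if an outside point $x$ is anticomplete to $S$, then $H[S]$ is disconnected: no edge joins the points of $S$ before $x$ to those after $x$. Primality implies that $H$ has an edge. Applying the observation to a component containing an edge shows that $H$ is connected.

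Both statements also hold for the complement of $H$. So if $S$ were proper, some outside point would be complete to it and some other would be anticomplete to it. Then $H[S]$ and its complement would both be disconnected, which is impossible. ∎

For a triple $t\subseteq M-a$, put $S(t)=\{x:t+x\in L_a\}$. If $S(t)\ne\emptyset$, then after possibly complementing $H_a$, the triple $t$ induces a path $uvw$. The set $S(t)$ then splits into two *sides*. The side $S_u$ consists of the vertices whose only neighbour in $t$ is $u$, and $S_w$ is defined likewise. No edge joins the two sides, since it would create an induced 5-cycle.

Call a pair of points *exceptional* if no pentagon contains it.

**Lemma 9.** Let $M$ be prime and let $\{a,b\}$ be exceptional. Then in $H_a$ every $S(t)$ has at most one nonempty side. Moreover, no other pair is exceptional.

*Proof.* The family $L_a$ covers neither $a$ nor $b$. By Lemma 6, it covers all other points, and $a,b$ lie in different cells of every $F\in L_a$. Thus, in the orders cut at $a$, the set $F+b$ has pattern 25314 or 41352, with $b$ in the centre.

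Two facts can be read off these patterns. First, $F+a+b$ is prime. Second, $b$ is adjacent to exactly the two middle vertices of the path $F$.

A vertex of $S_u$ therefore forces the neighbours of $b$ in $t$ to be $u,v$. A vertex of $S_w$ forces them to be $v,w$. This proves the first assertion.

Every point other than $a,b$ lies in a pentagon with $a$, and likewise in one with $b$. So a second exceptional pair $\{c,c'\}$ would be disjoint from $\{a,b\}$. Choose $t+c\in L_a$, so that $t+a\in L_c$. Applying the first two paragraphs to $\{c,c'\}$ shows that $t+a+c'$ is a pentagon and that $t+a+c+c'$ is prime. Thus $c,c'\in S(t)$. By Lemma 8 they lie on different sides, a contradiction. ∎

This proves Theorem 1(b), apart from sharpness, which is shown in Section 5.

## 4. Sparse neighbourhoods

We use the following fact, which is checked by inspecting the sixteen possible neighbourhoods.

> **(P)** Let $F$ be a $P_4$ and $z\notin F$. Then $F$ is the only $P_4$ in $F+z$ if and only if $z$ is adjacent to none of $F$, to all of $F$, or to exactly its two middle vertices.

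Fix $a$ and a triple $t$ with $S=S(t)\neq\emptyset$. A vertex $z$ of $H_a$ outside $t\cup S$ *hits* $x\in S$ if some $P_4$ in $t+x+z$ contains $z$. That $P_4$ also contains $x$, since $z\notin S$. Let $B$ consist of $t$, $S$, and all vertices that hit some vertex of $S$.

**Lemma 10.** Suppose that $M$ is prime and that $L_a[B+r]$ is sparse for every $r\in M-a$. Then:

(i) each side of $S$ has at most three vertices, of which at most one is not hit;

(ii) if $|S|\ge4$, then $B=M-a$.

*Proof.* Let $t$ be the path $uvw$. Suppose that $z$ hits $y$ and that $x\in S-y$. The 6-set $t+x+y+z$ already contains three $P_4$'s, so it contains no others. Hence:

> **(∗)** $z$ does not hit $x$, and no $P_4$ in $t+x+y+z$ contains both $x$ and $y$.

(i) By symmetry it suffices to treat $S_u$, and we may assume $|S_u|\ge2$. By (∗), each vertex $z\notin t\cup S$ fails to hit some vertex of $S_u$. By (P), it therefore has one of three types:

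| type | neighbours in $t$ | neighbours in $S_u$ |
|---|---|---|
| 0 | none | only the vertex it hits, if any |
| 1 | $u,v,w$ | all except the vertex it hits, if any |
| 2 | $u,v$ | only the vertex it hits, if any |

Let $z$ hit $y\in S_u$, and let $x\in S_u-y$. We apply (∗) in each case.

* If $z$ has type 0, then $xy$ is an edge, since otherwise $xuyz$ is a $P_4$.
* If $z$ has type 1, then $xy$ is not an edge, since otherwise $yxzv$ is a $P_4$.
* If $z$ has type 2, then $xy$ is not an edge, since otherwise $xyzv$ is a $P_4$.

Thus every hit vertex of $S_u$ is complete or anticomplete to the rest of $S_u$. The vertices of $S_u$ that are not hit therefore form a module. By Lemma 8, there is at most one of them.

Now let $z,z'$ hit distinct vertices $y,y'\in S_u$. Then $z\neq z'$. The 7-set $t+y+y'+z+z'$ contains four $P_4$'s that do not include both $z$ and $z'$. So it contains none that includes both.

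Suppose that $z$ and $z'$ have the same type. The edges between $\{y,y'\}$ and $\{z,z'\}$ then form a perfect matching. Rename so that they are $yz$ and $y'z'$.

* For type 0, either $uyzz'$ or $zyy'z'$ is a $P_4$, according as $zz'$ is an edge or not.
* For types 1 and 2, either $yzz'y'$ or $yzvz'$ is a $P_4$, according as $zz'$ is an edge or not.

Each case is a contradiction, so the types differ. Neither type is 0, because type 0 forces $yy'$ to be an edge and the other types forbid it. Hence at most two vertices of $S_u$ are hit, and if two are, they are hit by vertices of types 1 and 2. This proves (i).

(ii) We may assume $|S_u|\ge2$. By (i), there is a vertex $s\in S_w$. Let $z$ hit $y\in S_u$. Since $z$ does not hit $s$, (P) excludes type 2. If $z$ had type 1, then (P) would make it adjacent to $s$, and the path $yuzs$ would contradict (∗). So $z$ has type 0.

It follows that exactly one vertex of $S_u$ is hit. Thus $S_u=\{x,y\}$, where $xy$ is an edge and only $y$ is hit. Then $|S_w|\ge2$, so the symmetric description applies to $S_w$.

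Let $r$ be a vertex of $H_a$ outside $B$. By (P) applied to both sides, $r$ is complete or anticomplete to $t\cup S$. Let $z$ hit $y$.

* If $r$ is anticomplete to $t\cup S$ but adjacent to $z$, then $rzyu$ and $rzyx$ are $P_4$'s.
* If $r$ is complete to $t\cup S$ but not adjacent to $z$, then $zyrv$ and $zyrw$ are $P_4$'s.

In either case the 7-set $t+x+y+z+r$ would contain five $P_4$'s, contrary to sparseness. The same argument applies to vertices hitting $S_w$. Hence $B$ is a module, and $B=M-a$ by Lemma 8. ∎

We can now count pentagons exactly when some edge attains the bound in Theorem 1(b).

**Proposition 11.** Let $M$ be prime, let $m\ge7$, and suppose $d(a)=m-5$. Let $\nu$ be the number of triples of degree exactly two in $L_a$. Then
$$N=(m-6)^2+2+\nu,\qquad \nu\ge2,\qquad \nu\equiv m\pmod 2.$$
In particular, $N\ge f(m)$.

*Proof.* By Lemma 6, $L_a$ is tree-like and covers exactly $m-2$ points. So $L_a$ is sparse, and $a$ belongs to an exceptional pair. By Lemmas 9 and 10(i), each $S(t)$ has at most three vertices, and at most one of them lies in only one member of $L_a$.

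Let $\mu$ be the number of triples of degree three. By (3), $\nu+2\mu=m-6$, which gives the parity of $\nu$. Equality in (2) gives
$$N=(m-4)(m-5)-2(\nu+3\mu)=(m-6)^2+2+\nu .$$

It remains to prove $\nu\ge2$. Consider the incidence graph between the members of $L_a$ and the triples of degree at least two. Induction along the tree-like order shows two things:

* this graph is a tree;
* if a point lies in several members, then within each of them it lies in a triple of degree at least two.

The leaves of the tree are members of $L_a$. If the leaf $t+x$ is attached to $t$, then $x$ lies in no other member. By the first paragraph, each triple is therefore adjacent to at most one leaf.

Since $|L_a|\ge2$, a longest path in the tree joins two distinct leaves. Their neighbours on the path are distinct triples. Each has at most one non-leaf neighbour, by maximality of the path, and exactly one leaf neighbour. So both have degree two. ∎

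## 5. The extremal construction

Let $m\ge8$ and $k=\lceil m/2\rceil$. In the complex plane take $b=0$ and the points
$$v_j=\mathrm i^{\,j-1}\bigl((3j-2)+(3j+2)\mathrm i\bigr)\quad(1\le j\le k),$$
$$z_j=-\mathrm i^{\,j-1}(3j+3j\,\mathrm i)\quad(2\le j\le k-1).$$
If $m$ is odd, omit $z_3$; in this case $k\ge5$. Order these $m-1$ points by real part and by imaginary part; the comparisons below show that there are no ties. Close both orders into cycles with one further point $a$. This defines $(G,M)$.

**The crossing graph.** Say that $v_j$ and $z_j$ have *level* $j$. Odd levels lie in the first and third quadrants, and even levels in the second and fourth. Two points in the same quadrant have levels differing by at least two, and the one of higher level is farther from both axes. Hence in $H_a$ the odd-level points form an independent set, the even-level points form a clique, and $b$ is adjacent to exactly the clique.

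An odd-level point and an even-level point agree in sign in exactly one coordinate. Direct the pair towards the point with the larger absolute value in that coordinate. The pair is an edge of $H_a$ exactly when it is directed towards the even-level point.

Every such arc goes from the lower level to the higher, except for the arcs $v_{j+1}\to v_j$. For these, the absolute values compared are $3j+1$ and $3j+2$.

**The family $L_a$.** Every $P_4$ has its middle vertices in the clique and its ends outside it. So $b$ is in no $P_4$, and the $P_4$'s correspond to the directed 4-cycles.

A downward arc lowers the level by exactly one, so a directed 4-cycle has two or three downward arcs. If it has three, its vertex set is
$$\{v_j,v_{j+1},v_{j+2},v_{j+3}\}\qquad(1\le j\le k-3).$$
If it has two, then both upward arcs raise the level by one, so each is incident with some $z_j$. The downward arcs cover at least three of the points $v_i$. The vertex set is therefore
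$$\{v_{j-1},v_j,v_{j+1},z_j\}.$$
All the listed sets are directed 4-cycles. Hence $d(a)=m-5$, and $\{a,b\}$ is exceptional.

Only the triples $t_j=\{v_{j-1},v_j,v_{j+1}\}$ can have degree above one. The set $S(t_j)$ consists of those of $v_{j-2},z_j,v_{j+2}$ that exist. So the triples of degree two are $t_2$ and $t_{k-1}$, together with $t_3$ when $m$ is odd.

**Primality.** Suppose that $M$ has a nontrivial block $I$. We may assume $a\notin I$, so $I$ is a module of $H_a$.

A module containing three vertices of a $P_4$ contains the fourth. So if $I$ contained one $P_4$, it would contain all of them. It would then also contain $b$, contradicting $|I|\le m-2$. By Corollary 7, $I$ therefore contains a block $\{x,y\}$ of size two.

Interchanging $x$ and $y$ is an automorphism of $H_a$, and no $P_4$ contains both. Neither is $b$, the only vertex in no $P_4$. Whenever $t+x$ is a $P_4$, so is $t+y$, and conversely.

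This excludes $v_2,\dots,v_{k-1}$. Indeed, each of them is the second or third element of some $\{v_j,\dots,v_{j+3}\}$, and removing it leaves a triple of degree one.

Since $\{x,y\}$ lies in some $S(t_j)$, the remaining possibilities are $\{v_1,z_3\}$, $\{v_1,v_5\}$ with $k=5$, and $\{z_{k-2},v_k\}$. The vertex $z_2$ distinguishes the first two pairs, and $z_{k-1}$ distinguishes the third. This contradiction shows that $M$ is prime.

Proposition 11 now gives $N=f(m)$. This completes the proof of Theorem 1 and proves the existence statement in Theorem 2.

## 6. The lower bound in Theorem 2

We show that, for large $m$, an extremal graph must satisfy the hypothesis of Proposition 11. The first step controls what happens when a point is deleted from a prime set.

**Lemma 12.** Let $L$ generate a prime set $X$, and let $z\in X$. There are $q\ge0$ and sets $X_0,\dots,X_q\subseteq X-z$ such that:

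(i) each $X_i$ is prime or has size three, and any two share at most two points;

(ii) $\sum_i|X_i|=|X|-1+2q$;

(iii) if $q\ge21$, then at least $(q-3)(q-9)/216$ members of $L$ are contained in no $X_i$.

*Proof.* Put $Y=X-z$. If $Y$ has no nontrivial block, take $q=0$ and $X_0=Y$. Assume from now on that it has one.

Let $u,v$ be the neighbours of $z$ in $C_X$, and let $u',v'$ be its neighbours in $C'_X$. A nontrivial block of $Y$ is not a block of $X$, so it contains $\{u,v\}$ or $\{u',v'\}$. The same holds for its complement. Hence it contains one of these pairs and avoids the other.

Take a maximal chain $I_1\subsetneq\dots\subsetneq I_q$ of nontrivial blocks of $Y$ containing $u,v$. Define the *layers*
$$D_0=I_1,\qquad D_i=I_{i+1}\setminus I_i\quad(0<i<q),\qquad D_q=Y\setminus I_q,$$
and put $X_i=D_i\cup\{u,u'\}$. Then (ii) holds, each $X_i$ has at least three points, and any two share exactly $u,u'$.

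The set $X_i$ arises from $Y$ by shrinking the block $I_i$ to $u$ if $i>0$, and the block $Y\setminus I_{i+1}$ to $u'$ if $i<q$. Suppose $X_i$ had a nontrivial block, which we may take to contain $u$. It would expand to a nontrivial block of $Y$ containing $u$, and hence containing $v$ and avoiding $u'$. This block could be inserted into the chain, contrary to maximality. This proves (i).

For (iii), cut both cycles of $X$ at $z$. Each $Y\setminus I_i$ is an interval of $<_1$, and each $I_i$ is an interval of $<_2$. Define signs as follows.

* For $x\in D_i$ with $i<q$, put $\sigma(x)=1$ if $x$ precedes $D_{i+1}\cup\dots\cup D_q$ in $<_1$, and $\sigma(x)=-1$ if it follows this interval.
* For $y\in D_j$ with $j>0$, put $\tau(y)=1$ if $y$ precedes $D_0\cup\dots\cup D_{j-1}$ in $<_2$, and $\tau(y)=-1$ if it follows this interval.

Then $\sigma(u)\ne\sigma(v)$ and $\tau(u')\ne\tau(v')$. If $x$ is in an earlier layer than $y$, then $xy$ is an edge of $H_z$ exactly when $\sigma(x)=\tau(y)$. On $D_1\cup\dots\cup D_{q-1}$, put $\varepsilon=\sigma\tau$.

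*Claim.* Let $x_1,x_2,x_3,x_4$ lie in strictly increasing layers, and suppose that
$$\sigma(x_1)\ne\sigma(x_2),\qquad \varepsilon(x_2)\ne\varepsilon(x_3),\qquad \tau(x_3)\ne\tau(x_4).$$
Then $\{z,x_1,x_2,x_3,x_4\}$ is a pentagon.

Indeed, the edges between $\{x_1,x_2\}$ and $\{x_3,x_4\}$ form a perfect matching. Also
$$\sigma(x_1)\tau(x_2)\sigma(x_3)\tau(x_4)=\varepsilon(x_2)\varepsilon(x_3)=-1,$$
so exactly one of $x_1x_2$ and $x_3x_4$ is an edge. The four points therefore induce a $P_4$, which proves the claim.

From $D_1,\dots,D_{q-1}$ form $\lfloor (q-1)/3\rfloor$ disjoint *groups*, each the union of three consecutive layers. Within a group, each sign class of $\sigma$ is an interval of $<_1$, and each sign class of $\tau$ is an interval of $<_2$.

If $\varepsilon$ were constant on a group, its two $\sigma$-classes would be blocks of $X$. Each would have at most one point, although the group has at least three. So $\varepsilon$ takes both values on every group, and hence so does $\sigma$ or $\tau$. One of $\sigma,\tau$ therefore takes both values on each of $s\ge(q-3)/6\ge3$ groups.

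Choose any three of these $s$ groups.

* If the sign in question is $\sigma$, choose $x_2$ in the middle group. Then choose $x_1$ in the first group, $x_3$ in the last group and $x_4\in\{u',v'\}$ so that the claim applies.
* If it is $\tau$, choose $x_3$ in the middle group. Then choose $x_4$ in the last group, $x_2$ in the first group and $x_1\in\{u,v\}$ so that the claim applies.

The resulting pentagon meets each $X_i$ in at most two points. It contains a member of $L$, which is thus contained in no $X_i$. This member meets at least two of the three chosen groups and no other group, so it arises from at most $s-2$ choices. The number of distinct members obtained is at least
$$\binom s3\Big/(s-2)=\frac{s(s-1)}6\ge\frac{(q-3)(q-9)}{216}.\qquad∎$$

In the rest of this section, $m$ is sufficiently large and all implied constants are absolute.

**Lemma 13.** Let $M$ be prime with $N\le m^2$, and let $L$ be a smallest family generating $M$. Then $|L|\le m+O(1)$, and every point lies in $O(1)$ members of $L$.

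*Proof.* We first show that every $L''\subseteq L$ satisfies
$$|\delta L''|\ge \frac m5|L''|. \tag{4}$$
Every 6-set contains an even number of members of $\delta L''$, since each of its 4-subsets lies in two of its 5-subsets. By (1), the family $\Lambda_a=\{F\subseteq M-a:F+a\in\delta L''\}$ satisfies $\delta\Lambda_a=\delta L''$. So the symmetric difference of $L\setminus L''$ and $\Lambda_a$ generates $M$. Minimality gives $|\Lambda_a|\ge|L''|$, and summing over $a$ proves (4).

Choose $q_0\ge21$ such that $(q-3)(q-9)/216\ge10(3q+1)$ for all $q\ge q_0$. Put $\Delta=10(3q_0+1)$.

Start with $\mathcal X=\{M\}$. While some $X\in\mathcal X$ has a point $z$ lying in more than $\Delta$ members of $L[X]$, replace $X$ by the sets that Lemma 12 gives for $L[X]$ and $z$. Throughout, the sets in $\mathcal X$ are prime or of size three, and they pairwise share at most two points. The process terminates, since each set is replaced by smaller ones.

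We track the quantities
$$\Phi=\sum_{X\in\mathcal X}(|X|-5)\qquad\text{and}\qquad L'=\bigcup_{X\in\mathcal X}L[X].$$
A step with parameter $q$ lowers $\Phi$ by $3q+1$ and raises $|\mathcal X|$ by $q$. It also removes at least $10(3q+1)$ members from $L'$. For $q\ge q_0$ this follows from Lemma 12(iii). For $q<q_0$ the members containing $z$ suffice.

At the end, put $L''=L\setminus L'$ and $h=|L''|$. Then $|\mathcal X|\le h+1$, and Lemma 6 gives
$$|L'|\ge\Phi\ge m-5-h/10. \tag{5}$$

A triple lies in at most one set of $\mathcal X$, so it has degree at most $\Delta$ in $L'$. Hence (2) gives $|\delta L'|\ge(m-4\Delta)|L'|$. Each member of $L''$ shares a triple with at most $4\Delta$ members of $L'$, so $|\delta L'\cap\delta L''|\le4\Delta h$.

Since $\delta L$ is the symmetric difference of $\delta L'$ and $\delta L''$, (4) yields
$$m^2\ge N\ge(m-4\Delta)|L'|+(m/5-8\Delta)h. \tag{6}$$
Substituting (5), we obtain
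$$m^2\ge(m-4\Delta)(m-5)+(m/10-8\Delta)h .$$
Thus $h=O(1)$. Inequality (6) also gives $|L'|\le m+O(1)$. Finally, each point lies in at most $\Delta|\mathcal X|+h=O(1)$ members of $L$. ∎

*Proof of the lower bound in Theorem 2.* We may assume $N\le m^2$. Let $L$ be as in Lemma 13. By Lemma 6, it has a tree-like subfamily $K$ with $|K|\ge m-5$. Hence $|L\setminus K|=O(1)$.

We show that only $O(1)$ triples have degree at least four in $L$. Let $t$ be such a triple, and let $R$ be the union of the members of $L$ that meet $t$. Then $|R|=O(1)$.

Suppose that no member of $L\setminus K$ meets $R$. Since $m$ is large, we can choose a point $a$ lying in no member of $L$ that meets $R$. Let $F\subseteq M-a$ be a 4-set with at least two points in $R$. Every triple of $F$ meets $R$, so no member of $L$ inside $F+a$ contains $a$. Therefore
$$F\in L_a\iff F\in L\iff F\in K .$$

It follows that $|S(t)|\ge4$ in $H_a$. It also follows that the set $B$ of Lemma 10 is contained in $R$, because each of its vertices lies in a $P_4$ containing at least two points of $t$. Moreover, $L_a[B+r]\subseteq K$ is sparse for every $r$. Lemma 10(ii) gives $B=M-a$, contradicting $|R|=O(1)$.

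Thus every triple of degree at least four meets a member of $L$ that meets a member of $L\setminus K$. Each point lies in $O(1)$ members and $|L\setminus K|=O(1)$, so there are $O(1)$ such triples.

For $1\le j\le3$ we have $\binom j2\le\frac32(j-1)$. All degrees are bounded and $|K|\le m-3$, so (3) gives
$$\pi(L)\le\pi(K)+O(1)\le\tfrac32m+O(1).$$

If $|L|\ge m-4$, then (2) gives
$$N\ge(m-4)^2-3m-O(1)=m^2-11m-O(1).$$
For large $m$ this exceeds $f(m)$, which is at most $m^2-12m+41$.

Otherwise $L=K$ has exactly $m-5$ members and leaves some point $a$ uncovered. Then $L=L_a$, so $d(a)=m-5$. Proposition 11 gives $N\ge f(m)$. ∎

## 7. Proof of Theorem 3

Let $m\ge8$, and suppose that $M$ has no block of size two.

**The lower bound when $M$ is not prime.** Let $I$ be a nontrivial block and let $a\notin I$. By Corollary 7, there is a 4-set $F\subseteq I$ such that $F+a$ is a pentagon. All points outside $I$ lie in the same gaps of $F$ as $a$, so $F+y$ is a pentagon for every $y\notin I$. For $y\in I\setminus F$, Lemma 5 gives a pentagon in $F+a+y$ that contains $y$.

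These are $m-4$ distinct pentagons, each with at least four points in $I$. The block $M\setminus I$ gives $m-4$ others. Hence $N\ge2m-8$.

**The lower bound when $M$ is prime.** If some point has $d(a)=m-5$, then Proposition 11 gives $N\ge(m-6)^2+4\ge2m-8$. Otherwise $d(a)\ge m-4$ for all $a$, so $5N\ge m(m-4)$. This suffices for $m\ge10$.

For $m=8$ and $m=9$, join two pentagons when they share four points. By Lemma 5, the resulting graph is $(m-5)$-regular. For $m=8$ we have $N\ge7$, and $N$ is even, so $N\ge8$.

For $m=9$ we have $N\ge9$. Suppose $N=9$. Then $d(a)=5$ for all $a$, so every pentagon $P$ satisfies $\sum_Q|P\cap Q|=25$, where $Q$ ranges over all pentagons. The pentagon $P$ and its four neighbours contribute $21$ to this sum.

Consider two neighbours $P-p+x$ and $P-p'+y$ with $p\ne p'$. Lemma 5, applied to $P-p+x$ and $y$, gives a pentagon $Q$ with $Q\setminus P=\{x,y\}$, since $P-p+y$ is not a pentagon. This $Q$ contributes $3$. Unless all four neighbours omit the same point of $P$, there are at least three such pairs $\{x,y\}$, and the sum exceeds $25$.

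So every pentagon forms a clique with its neighbours, and every component of the graph is $K_5$. This contradicts $N=9$. Hence $N\ge10$.

**Sharpness.** The following construction is in the spirit of the one in [7]. Start with a set $I$ of four points in the plane in pattern 2413. Append $m-8$ points one at a time on the right, alternately above and below all earlier points. Finally, append a set $J$ of four points in pattern 2413, above and to the right of everything else. Close the horizontal and vertical orders into cycles. Both $I$ and $J$ are blocks.

There is no block of size two. Such a block cannot lie inside $I$ or $J$. It cannot meet $I$ or $J$ in exactly one point, because no point of 2413 is extreme in both orders. Two horizontally consecutive intermediate points are separated in the vertical cycle by $I$ and $J$.

A pentagon has no nontrivial block, so it meets each of $I$ and $J$ in zero, one or four points. Consider a 5-set with at most one point in each of $I$ and $J$. Each of its points is above or below all its earlier points. Its two leftmost points are thus consecutive in both orders, and it is not a pentagon.

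The pentagons are therefore exactly the sets $I+x$ with $x\notin I$ and the sets $J+x$ with $x\notin J$. There are $2(m-4)$ of them. ∎
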